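\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Adaptive confidence intervals for the tail coefficient\\ from a confidence band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{CK14} showed that uniform and adaptive confidence intervals for the tail coefficient exist in a second order Pareto model under a separation condition, and they determined the necessary separation up to a factor $\log n$. We give a short proof of their theorem. The interval is the range of the tail coefficient over those members of the model that lie in a confidence band. Its analysis needs only Doob's inequality and one deterministic lemma, with no estimator and no preliminary test. The same argument covers a continuum of second order parameters. A shorter lower bound shows in addition that the factor $\log n$ is necessary, which confirms a conjecture of Carpentier and Kim.
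\end{abstract}

\section{Introduction}

A heavy tail is often summarized by the exponent $\tau$ of the power law that approximates it. The accuracy with which $\tau$ can be recovered from $n$ i.i.d.\ observations depends on the quality of this approximation, which the second order Pareto condition
\begin{equation}\label{sop}
|1-F(x)-Cx^{-\tau}|\le C'x^{-\tau(1+\beta)}
\end{equation}
measures by a parameter $\beta>0$. For known $\beta$ the minimax rate is $n^{-\beta/(2\beta+1)}$ \citep{HW84,Drees01}. For unknown $\beta$, estimation costs an extra power of $\log\log n$ \citep{CK15,BT15}.

Confidence intervals are more demanding. As in density estimation \citep{Low97}, an interval with uniform coverage cannot adapt its length over the whole model. \citet{HN11} overcame this obstacle for densities by removing the functions that are close to the smoother class without belonging to it. \citet{CK14} carried out this programme for the tail coefficient. For two values $\beta_0>\beta_1$, their main theorem says that a separation of order $n^{-\beta_1/(2\beta_1+1)}\log n$ suffices, and that one of order $n^{-\beta_1/(2\beta_1+1)}$ is needed. They also treat a continuum of values of $\beta$. Later work has studied other guarantees: \citet{SW22} widen the interval by a worst-case bias, and \citet{Zhou26} obtains pointwise coverage after a choice of threshold. We know of no other proof of the theorem of Carpentier and Kim, and of no result closing the logarithmic gap.

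Their proof controls a weighted empirical process by chaining and Talagrand's inequality, plugs estimators of $\tau$, $C$ and a cut-off into a test for $\beta$, and lets the test select the interval. In this paper we skip these steps. We draw a confidence band around the empirical log survival function, and report the values of $\tau$ taken by the members of the model inside the band. Coverage is then automatic, and bounding the length is a deterministic problem about two nearly straight curves on a log-log plot. Taking the range of a functional over a band is the neighbourhood procedure of \citet{Donoho88}; see \citet{HS95} and \citet{Duembgen98} for its use under shape constraints. Our contribution is to show that it adapts in the separated Pareto model.

For the lower bound we use broken power laws, as Carpentier and Kim do in one of their arguments. We observe that these lie farther from the smoother class, by a factor $\log n$, than was used there. This shortens the proof and makes the bound sharp.

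\section{Setting}\label{sec:setting}

Fix $C'>0$ and compact intervals $\cI_1,\cI_2\subset(0,\infty)$. Tail coefficients $\tau,\sigma$ always lie in $\cI_1$, and scales $C,D$ in $\cI_2$. The set $\cI_b$ of second order parameters is either $\{\beta_0,\beta_1\}$ with $0<\beta_1<\beta_0\le\infty$, or $[b,B]$ with $0<b<B<\infty$. We put $r_n(\beta):=n^{-\beta/(2\beta+1)}$. When $\beta=\infty$, we set $r_n(\beta)=n^{-1/2}$ and read $1/(2\beta+1)$, $x^{-\tau\beta}$ and $u^\beta$ as $0$.

For a distribution function $F$ on $\mathbb R^+$ write $p_F:=1-F$. Let $\langle z\rangle$ be the point of $[0,1]$ nearest to $z$, and define
\[
E^\pm_{\tau,\beta,C}(x):=\big\langle Cx^{-\tau}\pm C'x^{-\tau(1+\beta)}\big\rangle,\qquad
J_{\tau,\beta,C}(x):=\big[E^-_{\tau,\beta,C}(x),E^+_{\tau,\beta,C}(x)\big].
\]
The second order Pareto classes are
\[
\cS(\tau,\beta,C):=\{F:\ p_F(x)\in J_{\tau,\beta,C}(x)\text{ for all }x>0\},\qquad
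\cS(\beta):=\bigcup_{\tau\in\cI_1,\,C\in\cI_2}\cS(\tau,\beta,C).
\]
Thus \eqref{sop} holds wherever $F(x)>0$, and its upper half holds everywhere (see Subsection~\ref{sec:conv}). For fixed $x$, the term $x^{-\tau(1+\beta)}$ is monotone in $\beta<\infty$ and zero at $\beta=\infty$. Hence
\begin{equation}\label{between}
\text{if }\beta\le\beta'\le\gamma,\text{ then }J_{\tau,\beta',C}(x)\text{ contains }J_{\tau,\beta,C}(x)\text{ or }J_{\tau,\gamma,C}(x).
\end{equation}

The tail of $F\in\cS(\beta)$ determines its parameters $\tau=\tau(F)$ and $C$. With these parameters, the separation of \citet{CK14} and their separated classes are
\[
\Delta_{\beta'}(F):=\inf_{H\in\cS(\tau,\beta',C)}\ \sup_{x:\,0<F(x)<1}x^\tau|F(x)-H(x)|,\qquad
\tilde\cS(\beta,\beta',\rho):=\{F\in\cS(\beta):\Delta_{\beta'}(F)\ge\rho\}.
\]
We observe an i.i.d.\ sample of size $n$ from $F$, with empirical distribution function $\hat F_n$. The following two notions are also theirs.

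\begin{definition}\label{def:test}
A test $\Psi_n$ of $H_0$ against $H_1$ is $\alpha$-uniformly consistent if, for all large $n$,
$\sup_{F\in H_0}\ee_F\Psi_n+\sup_{F\in H_1}\ee_F(1-\Psi_n)\le\alpha$.
\end{definition}

\begin{definition}\label{def:ci}
An interval $C_n$ is $\alpha$-adaptive and uniform for a model $\cP_n$ over $\cI_b$ if there is a constant $M$ such that, for all large $n$,
\[
\inf_{F\in\cP_n}\pp_F\big(\tau(F)\in C_n\big)\ge1-\alpha,\qquad
\sup_{\beta\in\cI_b}\ \sup_{F\in\cP_n\cap\cS(\beta)}\pp_F\big(|C_n|>Mr_n(\beta)\big)\le\alpha .
\]
\end{definition}

The constants in $\lesssim$ and $O(\cdot)$ depend only on $C',\cI_1,\cI_2,\cI_b$, and on $\alpha$ and the grid constant $\xi$ below when these are present. In particular they do not depend on the constant $L$ in the theorems.

\section{Main results}

We begin with the testing problem and then turn to confidence intervals. Theorem~\ref{thm:ci} is the main result, and its proof does not use Theorem~\ref{thm:test}. Numbers of statements in \citet{CK14} refer to the arXiv version.

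\subsection{Uniformly consistent tests between two values of $\beta$}

Consider the hypotheses $H_0:F\in\cS(\beta_0)$ and $H_1:F\in\tilde\cS(\beta_1,\beta_0,\rho_n)$. Let $\ell_n=1$ if $\tau$ and $C$ are known, that is, if $\cI_1$ and $\cI_2$ are single points. Let $\ell_n=\log n$ otherwise.

\begin{theorem}\label{thm:test}
Let $\alpha\in(0,1)$ and $0<\beta_1<\beta_0\le\infty$.
\begin{itemize}
\item[\textbf{A.}] If $\rho_n=L\ell_nr_n(\beta_1)$ with $L$ large enough, an $\alpha$-uniformly consistent test exists.
\item[\textbf{B.}] Suppose that $\cI_1,\cI_2$ are both single points or both have nonempty interior. If an $\alpha$-uniformly consistent test exists, then $\liminf_n\rho_n/(\ell_nr_n(\beta_1))>0$.
\end{itemize}
\end{theorem}

This contains Theorems 3.1 and 3.2 of \citet{CK14}. The lower bound with $\ell_n=\log n$ is new.

\subsection{Uniform and adaptive confidence interval over two points}

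\begin{theorem}\label{thm:ci}
Let $\alpha\in(0,1)$ and $0<\beta_1<\beta_0\le\infty$. Set $\cI_b=\{\beta_0,\beta_1\}$ and
$\cP_n=\cS(\beta_0)\cup\tilde\cS(\beta_1,\beta_0,\rho_n)$.
\begin{itemize}
\item[\textbf{A.}] If $\rho_n=Lr_n(\beta_1)\log n$ with $L$ large enough, an $\alpha$-adaptive and uniform confidence interval for $\cP_n$ over $\cI_b$ exists.
\item[\textbf{B.}] Suppose that $\alpha<1/2$ and that $\cI_1,\cI_2$ have nonempty interior. If such an interval exists, then
\[
\liminf_{n\to\infty}\frac{\rho_n}{r_n(\beta_1)\log n}>0 .
\]
\end{itemize}
\end{theorem}

Theorem 3.3 of \citet{CK14} consists of \textbf{A} and of \textbf{B} without the logarithm. In the remark following it, they conjecture that some power of $\log n$ is necessary. Part \textbf{B} shows that the power is exactly one.

\subsection{Uniform and adaptive confidence interval over a continuum}

Let $\cI_b=[b,B]$ and $\xi>0$. Put $M_n=\lfloor\log(n)/\xi\rfloor$, $h=(B-b)/M_n$ and $\beta_j=B-jh$ for $0\le j\le M_n$. The model of Carpentier and Kim is $\cP_n=\bigcup_j\cP_n^j$, where
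\[
\cP_n^0=\cS(B),\qquad\cP_n^1=\emptyset,\qquad\cP_n^j=\tilde\cS\big(\beta_j,\beta_{j-2},\rho_n(\beta_j)\big)\quad(2\le j\le M_n).
\]
For $F\in\cP_n$ let $\beta^*(F)=\sup\{\beta\in[b,B]:F\in\cS(\beta)\}$.

\begin{theorem}\label{thm:cont}
Let $\alpha\in(0,1)$ and $\rho_n(\beta)=Lr_n(\beta)\log n\,\sqrt{\log\log n}$ with $L$ large enough.
\begin{itemize}
\item[\textbf{A.}] An $\alpha$-adaptive and uniform confidence interval for $\cP_n$ over $[b,B]$ exists.
\item[\textbf{B.}] There is an estimator $\hat\beta$ such that, for all large $n$,
\[
\sup_{F\in\cP_n}\pp_F\Big(|\hat\beta-\beta^*(F)|\ge\frac{4\xi(B-b)}{\log n}\Big)\le\alpha .
\]
\end{itemize}
\end{theorem}

This implies Theorems 3.4 and 3.5 of \citet{CK14}, which allow the larger factor $(\log\log n)^{3/2}$ in $\rho_n(\beta)$.

\section{Discussion}

\subsection{Comparison with the original proof}

The only probabilistic input to our upper bounds is Lemma~\ref{lem:band}, a classical ratio inequality with a proof of a few lines. It replaces the peeling, chaining and concentration arguments of \citet[Lemmas 6.2 and 6.3]{CK14}. The deterministic Lemma~\ref{lem:comp} replaces the analysis of their plug-in estimators, and no result on Hill's estimator or on adaptive estimation is needed. We keep two ideas from their work. One is to read $\tau$ from the survival function at two points whose ratio is $e$ \citep{CK15}. The other is to clip a distribution into the smoother class \citep[Lemma 6.1]{CK14}, which we modify so that the result is monotone. We have not optimized constants, and we do not study how to compute the interval.

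The logarithm has the same origin in both bounds. On a log-log plot, the data determine the slope of the tail to within $r_n(\beta_1)$, at an abscissa of order $\log n$. The intercept $\log C$, which enters the definition of the separation, is therefore determined only to within $r_n(\beta_1)\log n$.

\subsection{Conventions on the model}\label{sec:conv}

The displayed definition in \citet{CK14} imposes \eqref{sop} only where $F(x)>0$. Requiring the upper bound everywhere makes no difference unless $F$ has an atom at the left end of its support, and some such requirement is indispensable. Without it, the law of $\max(Y,a)$, with $Y$ exactly Pareto, would belong to the class for every $\beta$ and every $a$. As $a\to\infty$, the sample equals $(a,\dots,a)$ with probability tending to one whatever $\tau$ is, so intervals with uniform coverage could not shrink. Our reading agrees with their proofs, which use the upper bound for all $x\ge1$, and with their description of $\cS(\tau,\infty,C)$ as a single distribution. Compactness of $\cI_1$ and $\cI_2$ is likewise implicit in their constants.

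Their lower bound for intervals is stated for $\alpha>0$ and proved for $\alpha<1/3$. The range $\alpha<1/2$ cannot be enlarged if randomization is allowed: for $\alpha\ge1/2$, a fair coin toss between $\cI_1$ and a single point satisfies Definition~\ref{def:ci}. Their proof also varies both $\tau$ and $C$, and so needs nondegenerate intervals as ours does.

\section{Technical proofs}

\subsection{Proof of the upper bound in Theorem~\ref{thm:ci} (Proof of [A.])}\label{sec:upper}

For $u\in(0,1)$, we compare log survival functions truncated at level $u$:
\[
d_u(F,G):=\sup_{x>0}\big|\log(p_F(x)\vee u)-\log(p_G(x)\vee u)\big| .
\]
This is a pseudometric, and it is nonincreasing in $u$. We use two lemmas, both proved at the end of this subsection.

\begin{lemma}\label{lem:band}
For every $F$, $u\in(0,1)$ and $\varepsilon\in(0,1]$, we have
$\pp_F\big(d_u(\hat F_n,F)>\varepsilon\big)\le2e^{-nu\varepsilon^2/16}$.
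\end{lemma}

\begin{lemma}\label{lem:comp}
There is $\kappa\in(0,1)$, depending only on $C',\cI_1,\cI_2,\cI_b$, with the following property. Let $\beta\le\beta'\le\gamma$ belong to $\cI_b$, and let $F\in\cS(\tau,\beta,C)$ and $G\in\cS(\sigma,\gamma,D)$. Suppose that $n\ge3$, $\kappa/n\le u\le\kappa$ and $u^\beta\vee n^{-1}\le\varepsilon\le1/\log n$. If $d_u(F,G)\le\varepsilon$, then
\begin{itemize}
\item[(i)] $|\tau-\sigma|\lesssim\varepsilon$ and $|C-D|\lesssim\varepsilon\log n$;
\item[(ii)] $\Delta_{\beta'}(F)\lesssim\varepsilon+|C-D|+|\tau-\sigma|\log n\lesssim\varepsilon\log n$.
\end{itemize}
\end{lemma}

Let $n$ be large, and put
\begin{equation}\label{tuning}
r_j=r_n(\beta_j),\qquad u_j=\kappa n^{-1/(2\beta_j+1)},\qquad\lambda=4\sqrt{\kappa^{-1}\log(4/\alpha)} .
\end{equation}
Then $u_j^{\beta_j}\le r_j$ and $nu_jr_j^2=\kappa$. By Lemma~\ref{lem:band}, the band
\[
\cB_n:=\big\{G:\ d_{u_j}(\hat F_n,G)\le\lambda r_j\text{ for }j=0,1\big\}
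\]
contains the true $F$ with probability at least $1-\alpha$. Define
\[
C_n:=\text{the convex hull of }\{\tau(G):G\in\cP_n\cap\cB_n\},
\]
or an arbitrary point if this set is empty.

Any two members of $\cB_n$ are within $2\lambda r_j$ of each other for $d_{u_j}$. So Lemma~\ref{lem:comp} applies to them with $(\beta,u,\varepsilon)=(\beta_j,u_j,2\lambda r_j)$, and it has two consequences.
\begin{itemize}
\item[(a)] By (i), the tail coefficients of two members of $\cS(\beta_j)\cap\cB_n$ differ by $O(r_j)$.
\item[(b)] By (ii), if $\cB_n$ meets $\cS(\beta_0)$, then every $G\in\cS(\beta_1)\cap\cB_n$ has $\Delta_{\beta_0}(G)\lesssim r_1\log n$. Hence, for $L$ large enough, $\cB_n$ cannot meet both $\cS(\beta_0)$ and $\tilde\cS(\beta_1,\beta_0,\rho_n)$.
\end{itemize}
Now let $F\in\cP_n$, and work on the event $F\in\cB_n$. Then $\tau(F)\in C_n$. By (b), all of $\cP_n\cap\cB_n$ lies in the same part of the model as $F$. By (a), $|C_n|\lesssim r_0\le r_1$ if $F\in\cS(\beta_0)$, and $|C_n|\lesssim r_1$ otherwise. Both conditions of Definition~\ref{def:ci} follow. (Measurability is dealt with in Subsection~\ref{sec:meas}.)\qed

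\begin{proof}[Proof of Lemma~\ref{lem:band}]
The argument is classical; see \citet{Wellner78} and \citet{DW14}. Let $N(t)$ count the points below $t$ in a uniform sample of size $n$ on $(0,1)$. By the quantile transform, we may assume that $1-\hat F_n(x)=N(p_F(x))/n$. Given $(N(s))_{s\ge t}$, the points below $t$ are independent and uniform on $(0,t)$. So $Z(t)=N(t)/(nt)-1$ is a martingale as $t$ decreases from $1$ to $u$. For $a=\pm\varepsilon/4$, the binomial law of $N(u)$ gives
$\ee\,e^{anuZ(u)}\le e^{nu(e^a-1-a)}\le e^{nua^2}$. Doob's maximal inequality for $e^{anuZ(t)}$ yields
\[
\pp\Big(\sup_{u\le t\le1}|Z(t)|>\varepsilon/2\Big)\le2e^{nu(a^2-|a|\varepsilon/2)}=2e^{-nu\varepsilon^2/16}.
\]
Outside this event, $|\log(N(t)/n)-\log t|\le\varepsilon$ for $t\ge u$, and truncation at $u$ can only reduce the difference. For $t<u$ we have $N(t)\le N(u)$, so both truncated values lie in $[u,(1+\varepsilon/2)u]$.
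\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Fix $x_*\ge1$ such that $Cx_*^{-\tau}\le1/2$ and $C'x_*^{-\tau\beta}\le C/2$ for all parameters in $\cI_1,\cI_2,\cI_b$. For $x\ge x_*$, the definition of the class gives
\begin{equation}\label{line}
\Big|\frac{p_F(x)}{Cx^{-\tau}}-1\Big|\le\frac{C'}{C}x^{-\tau\beta}\le\frac12,
\qquad\text{hence}\qquad
\log p_F(x)=\log(Cx^{-\tau})+O\big(p_F(x)^\beta\big).
\end{equation}
The same holds for $G$ with its own parameters. Set $\kappa=\frac16\min_{\tau,C}C(ex_*)^{-\tau}$, and define $x_1$ by $Cx_1^{-\tau}=6u$. Then $x_1/e\ge x_*$ and $\log x_1\lesssim\log n$.

\step{Step 1. Slope and intercept.}
For $x\le x_1$ we have $p_F(x)\ge p_F(x_1)\ge3u$. Since $\varepsilon<\log3$, this forces $p_G(x)>u$. So neither function is truncated, and
\begin{equation}\label{ratio}
|\log p_F(x)-\log p_G(x)|\le\varepsilon\qquad(0<x\le x_1).
\end{equation}
At $x=x_1$ and $x=x_1/e$, the value $p_F(x)$ is $O(u)$, and hence so is $p_G(x)$. As $\gamma\ge\beta$, the errors in \eqref{line} for $F$ and for $G$ are $O(u^\beta)=O(\varepsilon)$. At both points, therefore,
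\[
\log(C/D)-(\tau-\sigma)\log x=O(\varepsilon).
\]
Subtracting the two relations gives $|\tau-\sigma|\lesssim\varepsilon$. Either relation then gives $|C-D|\lesssim\varepsilon\log n$. This proves (i).

\step{Step 2. $F$ nearly satisfies the constraint of order $\gamma$.}
Let $w=\varepsilon+|C-D|+|\tau-\sigma|\log n$. We claim that
\begin{equation}\label{near}
\operatorname{dist}\big(p_F(x),J_{\tau,\gamma,C}(x)\big)\lesssim wx^{-\tau}\qquad(x>0).
\end{equation}
If $x\le n^{-1/\tau}$, the left side is at most $1\le\varepsilon x^{-\tau}$. If $x\ge x_1$, the interval contains $Cx^{-\tau}$, and $|p_F(x)-Cx^{-\tau}|\lesssim u^\beta x^{-\tau}$ by \eqref{line}.

For the remaining $x$ we have $|\log x|\lesssim\log n$. The bound $p_F(x)\lesssim x^{-\tau}$ holds for all $x>0$ (trivially so for $x<1$). Hence \eqref{ratio} shows that $p_F(x)$ is within $O(\varepsilon x^{-\tau})$ of $p_G(x)\in J_{\sigma,\gamma,D}(x)$, and it is enough to compare the endpoints of the two intervals. The maps $s\mapsto\langle Ds\pm C's^{1+\gamma}\rangle$ are uniformly Lipschitz on $(0,\infty)$. Indeed, where they are not clipped we have $s\le1/D$ (sign $+$) or $C's^\gamma\le D$ (sign $-$), so the derivative is bounded. Thus
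\[
\big|E^\pm_{\tau,\gamma,C}(x)-E^\pm_{\sigma,\gamma,D}(x)\big|\lesssim|C-D|x^{-\tau}+|x^{\tau-\sigma}-1|x^{-\tau}\lesssim wx^{-\tau},
\]
where we used $|\tau-\sigma||\log x|\lesssim\varepsilon\log n\le1$. This proves \eqref{near}.

\step{Step 3. Clipping.}
Since $p_F(x)\in J_{\tau,\beta,C}(x)$, \eqref{between} shows that \eqref{near} also holds with $\beta'$ in place of $\gamma$. Writing $E^\pm=E^\pm_{\tau,\beta',C}$, we thus have $E^-(x)-Kwx^{-\tau}\le p_F(x)\le E^+(x)+Kwx^{-\tau}$ for a constant $K$. Define
\[
p_H(x):=\min\Big\{E^+(x),\ p_F(x)\vee\sup_{y\ge x}E^-(y)\Big\}.
\]
This function is nonincreasing and right-continuous, and it lies between $E^-$ and $E^+$. So it is the survival function of some $H\in\cS(\tau,\beta',C)$. We have $p_H(x)\ge\min\{E^+(x),p_F(x)\}\ge p_F(x)-Kwx^{-\tau}$. Also, for $y\ge x$,
\[
E^-(y)\le p_F(y)+Kwy^{-\tau}\le p_F(x)+Kwx^{-\tau},
\]
so $p_H(x)\le p_F(x)+Kwx^{-\tau}$. Hence $\Delta_{\beta'}(F)\le Kw$, which with (i) proves (ii).
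\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:ci} (Proof of [B.])}\label{sec:lower}

The alternatives below are, up to the sign of the change of slope, those of \citet[Section 6.3]{CK14}, who refer to \citet{Drees01}, \citet{Novak14} and \citet{CK15}. The new point is Step 2.

Let $(\sigma,D)$ be an interior point of $\cI_1\times\cI_2$. Put $r=r_n(\beta_1)$ and $v=n^{-1/(2\beta_1+1)}$, so that $v^{\beta_1}=r$ and $nvr^2=1$. Fix a small $\delta\in(0,1/2)$. In terms of the variable $s=Dx^{-\sigma}$, define for $0\le t\le\delta r$
\[
p_{F_t}(x):=\min\{1,\ s,\ s(s/v)^t\}.
\]
Then $F_0$ is exactly Pareto, so $F_0\in\cS(\beta_0)$. We have $s(s/v)^t=C_tx^{-\tau_t}$ with $\tau_t=\sigma(1+t)$ and $C_t=D(D/v)^t$. Since $r\log n\to0$, uniformly in $t$ we have $(\tau_t,C_t)\to(\sigma,D)$, and $x^{-\tau_t}\sim s/D$ uniformly for $v\le s\le1$. In this range of $s$,
\begin{equation}\label{gap}
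C_t-x^{\tau_t}p_{F_t}(x)=C_t\big(1-(v/s)^t\big).
\end{equation}

\step{Step 1. $F_t$ belongs to $\cS(\tau_t,\beta_1,C_t)$.}
The upper constraint holds because $p_{F_t}(x)\le C_tx^{-\tau_t}$ everywhere. The lower one is trivial for $s\le v$ and for $s\ge1$. For $v\le s\le1$, the inequality $\log z\le z^{\beta_1}/\beta_1$ bounds \eqref{gap} by
\[
C_t\,t\log(s/v)\le C_t\,\delta s^{\beta_1}/\beta_1 .
\]
This is at most $C'x^{-\tau_t\beta_1}$ for large $n$, provided $\delta<C'\beta_1D^{-1-\beta_1}$.

\step{Step 2. Separation.}
Fix $\theta\in(\beta_1/\beta_0,1)$, and take the point $x$ at which $s=v^\theta$. There $0<F_t(x)<1$, and every $H\in\cS(\tau_t,\beta_0,C_t)$ satisfies $|C_t-x^{\tau_t}p_H(x)|\lesssim v^{\theta\beta_0}=o(r)$. On the other hand, \eqref{gap} equals $C_t(1-v^{(1-\theta)t})\sim D(1-\theta)\,t\log(1/v)$. So, for a constant $c>0$,
\begin{equation}\label{sep}
\Delta_{\beta_0}(F_t)\ge c\,t\log n-o(r).
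\end{equation}

\step{Step 3. Total variation.}
Under $F_0$, the variable $s$ is uniform on $(0,1)$. Under $F_t$, its density $f$ equals $(1+t)(s/v)^t$ on $(0,v)$ and $1$ on $(v,1)$. Thus $\int f^2=1+vt^2/(1+2t)\le1+2\delta^2/n$. By the Cauchy--Schwarz inequality, every event $A$ satisfies
\begin{equation}\label{tv}
|\pp_{F_t}(A)-\pp_{F_0}(A)|\le\tfrac12\Big(\big({\textstyle\int}f^2\big)^n-1\Big)^{1/2}\le\tfrac12\big(e^{2\delta^2}-1\big)^{1/2}\le\delta .
\end{equation}

\step{Step 4. Conclusion.}
Take $\delta<1-2\alpha$ and an integer $m>1/(1-2\alpha-\delta)$, and let $t_k=k\delta r/m$ for $1\le k\le m$. Suppose that $\liminf_n\rho_n/(r\log n)=0$. By Step 1 and \eqref{sep}, all the $F_{t_k}$ belong to $\cP_n$ for infinitely many $n$. For large such $n$, Definition~\ref{def:ci} and \eqref{tv} give
\[
\pp_{F_0}\big(\tau_{t_k}\in C_n,\ |C_n|\le Mr_n(\beta_0)\big)\ge1-2\alpha-\delta>1/m\qquad(1\le k\le m).
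\]
These $m$ events are disjoint, since the $\tau_{t_k}$ are $\sigma\delta r/m$ apart and $r_n(\beta_0)=o(r)$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:test}}

\paragraph{Proof of [A.]}
Build $\cB_n$ with $\alpha/2$ in place of $\alpha$, and reject $H_0$ when $\cB_n$ does not meet $\cS(\beta_0)$. By (b) in Subsection~\ref{sec:upper}, the decision is correct whenever $F\in\cB_n$. If $\tau$ and $C$ are known, Lemma~\ref{lem:comp}(ii) gives $\Delta_{\beta_0}(G)\lesssim r_1$ in (b), so the logarithm is not needed.

\paragraph{Proof of [B.]}
Use the notation of Subsection~\ref{sec:lower}, with $\delta<1-\alpha$. If the intervals have nonempty interior, \eqref{tv} shows that the two errors of any test of $F_0$ against $F_{\delta r}$ sum to at least $1-\delta>\alpha$. Hence $\rho_n>\Delta_{\beta_0}(F_{\delta r})$ for large $n$, and \eqref{sep} concludes.

If $\cI_1=\{\sigma\}$ and $\cI_2=\{D\}$, use instead the alternative $p_G(x)=\min(1,s)+\delta r\,(v-|s-2v|)_+$. The density of $s$ is now $1\pm\delta r$ on two intervals of length $v$, and $1$ elsewhere. So $\int f^2=1+2\delta^2/n$, and \eqref{tv} holds for $G$. For $s\le1$, the difference $x^\sigma p_G(x)-D$ is nonnegative, vanishes for $s\le v$, and attains its maximum $D\delta r/2$ at $s=2v$. Since $x^{-\sigma\beta_1}\ge D^{-\beta_1}r$ for $s\ge v$, we get $G\in\cS(\beta_1)$ for small $\delta$. Evaluation at $s=2v$ gives $\Delta_{\beta_0}(G)\ge D\delta r/2-o(r)$, and we conclude as before.\qed

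\subsection{Proof of Theorem~\ref{thm:cont}}

Use \eqref{tuning} for $0\le j\le M_n$, and put $\lambda_n=\lambda\sqrt{\log\log n}$. Since $h\log n\lesssim1$, we have
\begin{equation}\label{slow}
r_n(\beta)\le n^{|\beta-\beta'|}r_n(\beta')\lesssim r_n(\beta')\qquad\text{whenever }|\beta-\beta'|\le2h .
\end{equation}
Call a pair $(G,j)$ with $G\in\cP_n^j$ \emph{accepted} if
\[
d_{u_j}(\hat F_n,G)\le\lambda r_j\qquad\text{and}\qquad d_{u_k}(\hat F_n,G)\le\lambda_nr_k\quad\text{for all }0\le k\le M_n .
\]
Let $C_n$ be the convex hull of the values $\tau(G)$ over the accepted pairs. Let $\hat\beta=\beta_{\hat\jmath}$, where $\hat\jmath$ is the smallest accepted index. Both are arbitrary if no pair is accepted. Suppose that the true $F$ lies in $\cP_n^i$. By Lemma~\ref{lem:band}, for large $n$ the pair $(F,i)$ is accepted except with probability
\[
\alpha/2+2(M_n+1)(\log n)^{-\log(4/\alpha)}\le\alpha .
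\]
We work on the event that it is accepted, so that $\tau(F)\in C_n$.

\step{Step 1. Accepted indices differ by at most one.}
Suppose that $(G,j)$ and $(G',j')$ are accepted with $j'\le j-2$. Then $\beta_j<\beta_{j-2}\le\beta_{j'}$ and $d_{u_j}(G,G')\le2\lambda_nr_j$. Lemma~\ref{lem:comp}(ii) gives $\Delta_{\beta_{j-2}}(G)\lesssim\lambda_nr_j\log n$. For $L$ large enough, this contradicts $G\in\cP_n^j$.

\step{Step 2. Length.}
Let $(G,j)$ and $(G',j')$ be accepted with $j'\in\{j-1,j\}$. As $u_{j'}\ge u_j$ and $r_{j'}\le r_j$, the first acceptance condition gives $d_{u_{j'}}(G,G')\le2\lambda r_j$. Moreover $u_{j'}/u_j=(r_j/r_{j'})^2\lesssim1$ by \eqref{slow}, so $u_{j'}^{\beta_j}\lesssim r_j$. Lemma~\ref{lem:comp}(i), with $u=u_{j'}$ and $\varepsilon$ a constant multiple of $r_j$, gives $|\tau(G)-\tau(G')|\lesssim r_j$. With Step 1 and \eqref{slow}, this yields $|C_n|\lesssim r_i$.

\step{Step 3. Conclusion.}
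Suppose that $F\in\cS(\beta)$ with $\beta\in[b,B]$. Then $\beta\le\beta_i+2h$. This is clear for $i=0$. For $i\ge2$, the opposite inequality and \eqref{between} would put $F$ in $\cS(\beta_{i-2})$, contrary to $\Delta_{\beta_{i-2}}(F)>0$. Hence $|C_n|\lesssim r_i\lesssim r_n(\beta)$, which proves \textbf{A}. The same observation gives $\beta_i\le\beta^*(F)\le\beta_i+2h$. By Step 1, $|\hat\beta-\beta^*(F)|\le3h<4\xi(B-b)/\log n$ for large $n$, which proves \textbf{B}.\qed

\subsection{Measurability}\label{sec:meas}

In each upper bound, the conclusions hold on a measurable event of the required probability. The procedures themselves are defined through uncountable families. To make them Borel measurable, restrict the supremum in $d_u$ to the grid $\{e^{k/n}:k\in\mathbb Z\}$. They then depend only on the numbers of observations in the cells of the grid, a statistic with countably many values.

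Lemma~\ref{lem:band} holds a fortiori for this smaller pseudometric. In the proof of Lemma~\ref{lem:comp}, take $x_*$ to be an integer power of $e$, and let $x_1$ be the largest grid point with $Cx_1^{-\tau}\ge6u$. Then $x_1/e$ is a grid point, and Steps 1 and 2 give (i), and \eqref{near} on the grid. Between consecutive grid points $p_F$ is monotone, while $E^\pm_{\tau,\gamma,C}$ varies by $O(x^{-\tau}/n)$, by the Lipschitz bound of Step 2. Since $1/n\le\varepsilon$, \eqref{near} holds for all $x$. The rest is unchanged.

\end{document}
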